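\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\HW}{\mathcal{H}_W}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[The critical variogram for Pickands constants]{The critical variogram for generalized Pickands constants and Brown--Resnick fields}
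\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Pickands constants of a Gaussian field on $\R^d$ with stationary increments are known to be positive, and to have a Dieker--Yakir representation, if the variogram $\sigma^2(t)$ grows faster than $8d\ln\|t\|$. We show that the critical growth is $4d\ln\|t\|$ and resolve the critical window by an integral test. More generally, let $V(r)$ be the volume of $\{\sigma^2\le r\}$. If these sets are convex up to a bounded change of level, as they are for every monotone variogram on the line, then the constants are positive if and only if $n/4-\ln V(n)$ is an upper sequence of a Gaussian random walk. For an arbitrary variogram, positivity forces $(r/4-\ln V(r))/\sqrt r\to\infty$, and the constant $1/4$ is optimal. The same criteria decide whether the associated Brown--Resnick field is a mixed moving maxima process.
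\end{abstract}

\maketitle

\section{Introduction}

Pickands constants appear as prefactors in the tail asymptotics of suprema of Gaussian processes and fields \citep{Pickands,Piterbarg}, and these asymptotics are exact only when the constant is positive. Let $B(t)$, $t\in\R^d$, be a centered Gaussian field with continuous paths, stationary increments, $B(0)=0$ and variogram $\sigma^2(t)=\Var B(t)$. With the convention $0\Z^d=\R^d$, its generalized Pickands constants are
\begin{equation}\label{H}
\HW^\delta=\lim_{T\to\infty}T^{-d}\,\E{\sup_{t\in\delta\Z^d\cap[0,T]^d}e^{W(t)}},\qquad W(t)=B(t)-\frac{\sigma^2(t)}2,\quad\delta\ge0.
\end{equation}
For fractional Brownian motion, \citet{DY} replaced the limit by a single expectation. We write their representation in the form
\begin{equation}\label{DY}
\HW^\delta=\E{\frac{M^\delta}{S^\eta}}\in(0,\infty),\qquad \delta=0,\ \eta\ge0\quad\text{or}\quad\delta>0,\ \eta\in\delta\N,
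\end{equation}
where
\[
M^\delta=\sup_{t\in\delta\Z^d}e^{W(t)},\qquad S^\eta=\eta^d\sum_{t\in\eta\Z^d}e^{W(t)},\qquad S^0=\int_{\R^d}e^{W(t)}\,dt.
\]
The same constants govern the maxima of the stationary max-stable Brown--Resnick field
\[
\xi_W(t)=\max_{i\ge1}\,(P_i+W_i(t)),
\]
built from a Poisson process $(P_i)$ with intensity $e^{-x}dx$ and independent copies $W_i$ of $W$ \citep{KSdH}. In particular, $\delta^d\HW^\delta$ is the extremal index of $\xi_W$ on $\delta\Z^d$ for $\delta>0$.

\citet[Theorem 2]{DEH} proved \eqref{DY} for $d=1$ under regularity and growth assumptions which imply $\liminf\sigma^2(t)/\ln t>8$. Later, \citet{DH} and \citet{DHM} showed that \eqref{DY} holds whenever $\HW^0>0$, and that this is equivalent to $\pk{S^0<\infty}>0$. What remains is to decide positivity from the variogram. The best growth condition known to us is
\begin{equation}\label{eight}
\liminf_{\|t\|\to\infty}\frac{\sigma^2(t)}{\ln\|t\|}>8d,
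\end{equation}
which goes back to \citet{KSdH}; see also \citet{DHM}. \citet[Question 7.1 of the arXiv version]{WS} asked for which Gaussian processes $S^0$ is almost surely finite, that is, $\xi_W$ is purely dissipative.

The problem also arises in the ergodic theory of nonsingular Gaussian actions. Writing $|A|$ for Lebesgue measure, set
\begin{equation}\label{V}
A_r=\{t\in\R^d:\sigma^2(t)\le r\},\qquad V(r)=|A_r|,\qquad\kappa=\limsup_{r\to\infty}\frac{\ln V(r)}r .
\end{equation}
In our notation, Theorem B of \citet{AIM} gives $\HW^0>0$ if $\kappa<1/8$ and $\HW^0=0$ if $\kappa>1/2$; see also \citet{MV}. These authors found the exact threshold for groups acting on trees. For a variogram that grows like $c\ln\|t\|$, the known results leave the range $2d\le c\le8d$ undecided.

This paper has two aims. The first is an exact criterion. When the sets $A_r$ are convex up to a bounded change of level, we show that \eqref{DY} holds if and only if
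\[
\sum_{n\ge1}V(n)\,e^{\beta(n/2)-n/4}<\infty\quad\text{almost surely},
\]
where $\beta$ is a standard Brownian motion. Through a comparison version of this criterion, the constant $8d$ in \eqref{eight} can be replaced by $4d$ with no regularity assumption, and by nothing smaller. To second order the transition occurs at
\[
\sigma^2(t)=4d\ln\|t\|+8\sqrt{d\ln\|t\|\,\ln\ln\ln\|t\|}.
\]
The second aim is an optimal necessary condition for arbitrary variograms. We show that $\HW^0=0$ as soon as $\kappa>1/4$, and that neither $1/4$ nor the known constant $1/8$ can be improved.

Section \ref{s2} states the results. Section \ref{s3} interprets them for mixed moving maxima and gives examples. The proofs are in Section \ref{s4}, except for a zero--one law and a counterexample, which are treated in the Appendix.

\section{Positivity of generalized Pickands constants}\label{s2}

Throughout, $B$ and $W$ are as in the Introduction. We write $\#F$ for cardinality, and $\Phi$, $\varphi$ for the standard normal distribution function and density.

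\subsection{Existence and a dichotomy}
We use the following known facts. The first three are in \citet[Section 2]{DHM}, and the last is in \citet{DK}.
\begin{itemize}
\item[(F1)] The limit \eqref{H} exists and is finite for every $\delta\ge0$.
\item[(F2)] If $S^\eta=\infty$ a.s.\ for some $\eta\ge0$, then $\HW^\delta=0$ for all $\delta\ge0$. If $\HW^\delta=0$ for some $\delta\ge0$, then $S^\eta=\infty$ a.s.\ for all $\eta\ge0$.
\item[(F3)] If $\HW^0>0$, then \eqref{DY} holds.
\item[(F4)] $S^0<\infty$ a.s.\ if and only if $W(t)\to-\infty$ a.s.\ as $\|t\|\to\infty$, and if and only if $\xi_W$ has a mixed moving maxima representation.
\end{itemize}
In the Appendix we show that $\pk{S^\eta<\infty}\in\{0,1\}$ for each $\eta\ge0$. A dichotomy of this type for nonsingular Gaussian transformations is due to \citet{DL}. Combining the zero--one law with (F1)--(F4) gives the following.

\begin{proposition}\label{dich}
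Exactly one of the following holds.
\begin{itemize}
\item[$\diamond$] $W$ is \emph{dissipative}: almost surely $W(t)\to-\infty$ as $\|t\|\to\infty$, each $S^\eta$ is a.s.\ finite, and the constants $\HW^\delta$ are positive and satisfy \eqref{DY}.
\item[$\diamond$] $W$ is \emph{conservative}: each $S^\eta$ is a.s.\ infinite and $\HW^\delta=0$ for all $\delta\ge0$.
\end{itemize}
\end{proposition}

\subsection{An exact criterion}
Let $\beta$ be a standard Brownian motion and put $Z_n=\beta(n/2)-n/4$. We call a positive sequence $f$ \emph{thin} if
\begin{equation}\label{thin}
\sum_{n\ge1}f(n)\,e^{Z_n}<\infty\quad\text{almost surely}.
\end{equation}
A sequence taking the value $\infty$ is not thin. For finite sequences, thinness does not depend on the first few terms. It is also insensitive to polynomial factors and shifts.

\begin{lemma}\label{test}
Let $f$ be a finite positive sequence, $p\in\R$, and $k\ge0$ an integer. The following are equivalent:
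\begin{itemize}
\item[(i)] $f$ is thin;
\item[(ii)] $n\mapsto n^pf(n+k)$ is thin;
\item[(iii)] $\pk{\sup_n n^pf(n)e^{Z_n}<\infty}>0$;
\item[(iv)] almost surely, $\beta(n/2)\le n/4-\ln f(n)$ for all large $n$.
\end{itemize}
\end{lemma}

By a \emph{body} we mean a compact convex set $K=-K\subset\R^d$ with non-empty interior. Our main result is the following.

\begin{theorem}\label{main}
Let $K_1\subset K_2\subset\cdots$ be bodies.
\begin{itemize}
\item[a)] If $A_n\subset K_n$ for all large $n$ and $(|K_n|)$ is thin, then $W$ is dissipative. In particular, \eqref{DY} holds.
\item[b)] If $K_n\subset A_n$ for all large $n$ and $(|K_n|)$ is not thin, then $W$ is conservative. In particular, $\HW^\delta=0$ for all $\delta\ge0$.
\end{itemize}
\end{theorem}

The two parts match under a geometric assumption.

\begin{cond}\label{convex}
There is $k\in\N$ such that $\conv(A_n)\subset A_{n+k}$ for all large $n$.
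\end{cond}

Condition \ref{convex} holds whenever $\sigma^2$ differs by a bounded amount from a function with convex sublevel sets, such as a non-decreasing function of a norm. For $d=1$ it holds for every variogram that is ultimately non-decreasing.

\begin{theorem}\label{iff}
Under Condition \ref{convex}, $W$ is dissipative if and only if $(V(n))$ is thin.
\end{theorem}

For regular envelopes, thinness reduces to the classical integral test.

\begin{corollary}\label{kep}
Let $h\ge1$ be continuous and non-decreasing, and put
\[
g(x)=4dx+4\sqrt{2dx}\,h(x),\qquad J(h)=\int^\infty h(x)e^{-h^2(x)/2}\,\frac{dx}x .
\]
\begin{itemize}
\item[a)] If $J(h)<\infty$ and $\liminf_{\|t\|\to\infty}\{\sigma^2(t)-g(\ln\|t\|)\}>-\infty$, then $W$ is dissipative.
\item[b)] If $J(h)=\infty$ and $\limsup_{\|t\|\to\infty}\{\sigma^2(t)-g(\ln\|t\|)\}<\infty$, then $W$ is conservative.
\end{itemize}
\end{corollary}

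\begin{remark}\label{rem}
a) Corollary \ref{kep} does not require Condition \ref{convex}. It shows that \eqref{DY} holds whenever
\[
\liminf_{\|t\|\to\infty}\frac{\sigma^2(t)}{\ln\|t\|}>4d .
\]
This contains Theorem 2 of \citet{DEH} and improves \eqref{eight}.

b) For $h(x)=(b/8)\sqrt{2\ln\ln x}$, $x$ large, we get $g(x)=4dx+b\sqrt{dx\ln\ln x}$, and $J(h)<\infty$ if and only if $b>8$.

c) The variogram $c\ln\|t\|$ corresponds formally to the covariance $-(c/2)\ln\|t\|$. The value $c=4d$ is therefore the large-scale counterpart of the critical point of Gaussian multiplicative chaos \citep{Kahane}. Our proof borrows from that theory the idea of comparing with a cascade.
\end{remark}

\subsection{General variograms}
The next necessary condition makes no assumption on the shape of the sets $A_r$.

\begin{theorem}\label{general}
If $W$ is dissipative, then every $A_r$ is bounded and
\[
\lim_{r\to\infty}\frac{r/4-\ln V(r)}{\sqrt r}=\infty .
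\]
In particular, $W$ is conservative if $\kappa>1/4$.
\end{theorem}

The proof rests on a minoration of Sudakov type with a sharp constant.

\begin{lemma}\label{sudakov}
Let $X_t$, $t\in F$, be a centered Gaussian vector with $n=\#F\ge2$, and suppose that $\gamma(s,t)=\Var(X_s-X_t)>0$ for $s\ne t$. If $h\in\R$ is such that
\[
\pk{X_s-X_t\le\gamma(s,t)/2\ \text{ for all }s\in F}\ge\Phi(h)\qquad\text{for every }t\in F,
\]
and $u\ge0$ is defined by $\Phi(-u)=1/n$, then
\[
\E{\max_{t\in F}X_t}\ge n\varphi(u)(u+h).
\]
\end{lemma}

For $n=2$ and the largest admissible $h$, this is an equality. Finally, Condition \ref{convex} cannot be dropped from Theorem \ref{iff}.

\begin{proposition}\label{counter}
For every $c\in(0,8)$ there is a conservative $W$ on $\R$ with $\int_\R e^{-\sigma^2(t)/c}dt<\infty$, and hence with $\kappa\le1/c$.
\end{proposition}

\begin{remark}
Multiplying a variogram by $\lambda\in(0,1]$ divides $\kappa$ by $\lambda$ and, by Lemma \ref{comp} below, preserves conservativity. Together with the examples of Section \ref{s3}, this shows that on $\R$ both behaviors occur for every $\kappa\in(1/8,1/4]$. Thus $1/8$ and $1/4$ are the optimal constants. For fields violating Condition \ref{convex} we do not obtain a complete criterion in this range.

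In the terminology of \citet{AIM}, let $t_{\rm diss}$ be the value of $\tau$ at which the field generated by $\tau B$ becomes dissipative. Theorem \ref{general} raises their lower bound $t_{\rm diss}\ge\sqrt{2\kappa}$ to $t_{\rm diss}\ge2\sqrt\kappa$ for the fields considered here.
\end{remark}

\section{Consequences for mixed moving maxima processes}\label{s3}

The field $\xi_W$ has a mixed moving maxima (M3) representation if it has the law of
\[
\max_{i\ge1}\,\bigl(Q_i+G_i(t-T_i)\bigr),\qquad t\in\R^d,
\]
where $(T_i,Q_i)$ is a Poisson process with intensity proportional to $dt\,e^{-y}dy$ and the $G_i$ are independent copies of a random shape function. By (F4) and Proposition \ref{dich}, this happens exactly when $W$ is dissipative. Theorem \ref{iff} therefore answers the question of \citet{WS} for all variograms satisfying Condition \ref{convex}, and in particular for all monotone variograms on the line.

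\begin{corollary}
Under Condition \ref{convex}, $\xi_W$ has an M3 representation if and only if $(V(n))$ is thin. Otherwise its extremal index is zero on every lattice $\delta\Z^d$.
\end{corollary}

The functions in the following examples are variograms, being Bernstein functions of variograms. Each is bounded by a power of $\|t\|$ near the origin, so the corresponding field has a continuous version.

\begin{example}
Let $\sigma^2(t)=c\ln(1+\sum_{i=1}^d|t_i|^{\alpha_i})$ with $\alpha_i\in(0,2]$. Replacing the sum by a maximum changes $\sigma^2$ by a bounded amount and turns the sublevel sets into boxes. Hence Condition \ref{convex} holds and $V(r)\asymp\exp(rc^{-1}\sum_i\alpha_i^{-1})$. The constants are positive if and only if $c>4\sum_i\alpha_i^{-1}$.
\end{example}

\begin{example}
Let $\sigma^2(t)=2d\ln(1+\|t\|^2)+b\,\{\ln(1+\|t\|^2)\}^\alpha$ with $b>0$ and $\alpha\in(0,1)$. By Corollary \ref{kep}, the constants are positive if and only if $\alpha>1/2$. Here $r/4-\ln V(r)\asymp r^\alpha$, so $\sqrt r$ in Theorem \ref{general} cannot be replaced by a higher power of $r$.
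\end{example}

\begin{example}
Let $g$ be non-decreasing on $[0,\infty)$ with $\sup_x\{g(x+1)-g(x)\}<\infty$. Then
\[
\sigma^2(t)=\int_0^\infty\bigl(1-\exp(-\|t\|^2e^{-2x})\bigr)\,dg(x)=g(\ln\|t\|)+O(1),\qquad\|t\|\to\infty.
\]
So there are variograms equal to $4d\ln\|t\|+b\sqrt{d\ln\|t\|\ln\ln\ln\|t\|}+O(1)$ for every $b>0$. They give an M3 process if and only if $b>8$.
\end{example}

\section{Proofs}\label{s4}

For a centered Gaussian vector $X_t$, $t\in F$, with variogram $\gamma(s,t)=\Var(X_s-X_t)$, put
\[
\WW_\gamma(F)=\E{\max_{t\in F}e^{X_t-\Var(X_t)/2}}.
\]
We write $\WW(F)$ when $X=B$. Weighting the probability by $e^{X_t-\Var(X_t)/2}$ adds to each jointly Gaussian variable its covariance with $X_t$. In particular \citep[Lemma 1]{DEH},
\begin{equation}\label{tilt}
\text{under }e^{W(s)}d\mathbb P,\text{ the field }W(\cdot+s)-W(s)\text{ has the law of }W.
\end{equation}
Let
\[
\theta_\delta=\pk{W(t)<0\text{ for all }t\in\delta\Z^d\setminus\{0\}},\qquad\delta>0.
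\]
If $W$ is dissipative, then $\theta_\delta\to1$ as $\delta\to\infty$. Splitting according to the location of a strict maximum and using \eqref{tilt}, we get for finite $F\subset\delta\Z^d$
\begin{equation}\label{theta}
\WW(F)\ge\sum_{t\in F}\E{e^{W(t)};\,W(s)<W(t)\text{ for all }s\in F\setminus\{t\}}\ge\theta_\delta\,\#F .
\end{equation}

The following comparison principle is known; see \citet[Theorem 3.1]{DH} and \citet[Theorem 4.1]{Mourtada}. We include the short proof.

\begin{lemma}\label{comp}
$\WW_\gamma(F)$ depends only on $\gamma$, and $\gamma\ge\gamma'$ implies $\WW_\gamma(F)\ge\WW_{\gamma'}(F)$.
\end{lemma}

\proofof{Lemma \ref{comp}}
For $p>1$ let $\Psi(x)=(\sum_te^{px_t})^{1/p}$. Then $\partial_{st}\Psi\le0$ for $s\ne t$, and $\sum_s\partial_{st}\Psi=\partial_t\Psi$. Take independent $X,X'$ with variograms $\gamma,\gamma'$, and let $\Delta$ be the covariance matrix of $X$ minus that of $X'$. Let $Y^\lambda$ be the vector $\sqrt\lambda X+\sqrt{1-\lambda}X'$ with half its variance subtracted from each coordinate. Gaussian integration by parts gives
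\begin{align*}
\frac d{d\lambda}\E{\Psi(Y^\lambda)}&=\frac12\sum_{s,t}\Delta_{st}\E{\partial_{st}\Psi(Y^\lambda)}-\frac12\sum_t\Delta_{tt}\E{\partial_t\Psi(Y^\lambda)}\\
&=-\frac14\sum_{s\ne t}(\gamma-\gamma')(s,t)\,\E{\partial_{st}\Psi(Y^\lambda)}\ge0 .
\end{align*}
Integrate over $\lambda$ and let $p\to\infty$. The case $\gamma=\gamma'$ gives the first claim.\QED

\medskip
We shall compare $B$ with fields indexed by trees. The next lemma adapts the size-biasing and barrier arguments used for cascades and branching random walks \citep{KP,Lyons}, with the tree read from the leaves to the root.

\begin{lemma}\label{tree}
Let $\PP_0,\ldots,\PP_N=\{F\}$ be partitions of a finite set $F$, each at least as coarse as the previous one. Let $\rho(s,t)$ be the least $n$ such that $s$ and $t$ lie in one cell of $\PP_n$. Then $\rho$ is a variogram, and the following hold.
\begin{itemize}
\item[(i)] If every cell of $\PP_n$ has at most $f(n)$ points, $0\le n\le N$, then
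\[
\WW_\rho(F)\ge\#F\cdot\E{\Bigl(\sum_{n=0}^Nf(n)e^{Z_n}\Bigr)^{-1}}.
\]
\item[(ii)] For any $I\subset\{1,\ldots,N\}$ and any numbers $b_n>0$,
\[
\WW_\rho(F)\le\#F\cdot\pk{b_ne^{Z_n}<1\text{ for all }n\in I}+\sum_{n\in I}b_n\,\#\PP_n .
\]
\end{itemize}
\end{lemma}

\proofof{Lemma \ref{tree}}
Attach independent $N(0,1/2)$ variables to all pairs $(k,P)$ with $0\le k<N$ and $P\in\PP_k$. Let $g_k(t)$ be the variable attached to the cell of $\PP_k$ containing $t$. Then $X_t=\sum_{k<N}g_k(t)$ has variogram $\rho$. Put
\[
Y_n(t)=\sum_{k<n}\bigl(g_k(t)-1/4\bigr),
\]
so that $\WW_\rho(F)=\E{\max_te^{Y_N(t)}}$. Under $\mathbb P_t=e^{Y_N(t)}\mathbb P$, each $g_k(t)$ has mean $1/2$ and the other variables are unchanged. Hence $(-Y_n(t))_{n\le N}$ has the law of $(Z_n)_{n\le N}$ under $\mathbb P_t$.

(i) Since $\max_te^{Y_N(t)}\ge\sum_te^{2Y_N(t)}/\sum_se^{Y_N(s)}$, we have
\[
\WW_\rho(F)\ge\sum_{t\in F}\mathbb E_t\Bigl\{\Bigl(\sum_{s\in F}e^{Y_N(s)-Y_N(t)}\Bigr)^{-1}\Bigr\}.
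\]
If $\rho(s,t)=n$, then $Y_N(s)-Y_N(t)=Y_n(s)-Y_n(t)$. Under $\mathbb P_t$, the variable $e^{Y_n(s)}$ has mean one and is independent of $(g_k(t))_{k<N}$. Given $(g_k(t))_{k<N}$, the inner sum therefore has conditional mean at most $\sum_nf(n)e^{-Y_n(t)}$. The conditional Jensen inequality gives (i).

(ii) The difference $Y_N(t)-Y_n(t)$ depends only on the cell $P\in\PP_n$ containing $t$. Denote it by $R_n(P)$, and note that $\E{e^{R_n(P)}}=1$. Distinguishing whether or not $e^{Y_n(t)}\le b_n$ for some $n\in I$, we obtain
\[
\max_te^{Y_N(t)}\le\sum_{t\in F}e^{Y_N(t)}\mathbf 1\{e^{Y_n(t)}>b_n\text{ for all }n\in I\}+\sum_{n\in I}b_n\sum_{P\in\PP_n}e^{R_n(P)} .
\]
Taking expectations gives (ii).\QED

\proofof{Lemma \ref{test}}
The increments of the sequence $(\ln n)$ are square summable. By the Cameron--Martin theorem, $(Z_n+q\ln n)_{n\ge1}$ and $(Z_n)_{n\ge1}$ thus have equivalent laws for every $q\in\R$. Moreover, $(Z_{n+k}-Z_k)_n$ has the law of $(Z_n)_n$. This proves (i)$\Leftrightarrow$(ii), and hence (i)$\Rightarrow$(iii).

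If (iii) holds, then $\sum_nn^{p-2}f(n)e^{Z_n}$ converges with positive probability. By Kolmogorov's zero--one law it converges almost surely, and (i) follows. Finally, (i) implies (iv), and (iv) implies (iii) with $p=0$.\QED

\proofof{Theorem \ref{main}}
Choose $n_0\ge1$ such that the assumed inclusion holds for $n\ge n_0$.

\smallskip
\underline{\it Part a)}. Replacing $K_n$ by $K_{n_0}$ for $n<n_0$, we may assume that $A_n\subset K_n$ for all $n\ge1$. We use randomly shifted tilings, a standard device for approximating metrics by trees \citep{Bartal}.

By John's theorem there are linear bijections $T_n$ with
\[
K_n\subset T_n[-1,1]^d\subset dK_n.
\]
Let $L_n=8dn^2$, and let $\mathcal Q_n$ be the lattice tiling of $\R^d$ by translates of $T_n[0,L_n)^d$, shifted by a vector uniformly distributed in one tile. Call $t$ \emph{good} if, for every $n\ge1$, the set $t+K_n$ is contained in a single tile of $\mathcal Q_n$. A given point fails to be good with probability at most
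\[
\sum_{n\ge1}\frac{2d}{L_n}=\frac{\pi^2}{24}<\frac12.
\]
Given $\Lambda=\Z^d\cap[0,T]^d$, we can therefore fix the shifts so that the set $F$ of good points of $\Lambda$ satisfies $\#F\ge\#\Lambda/2$.

For $n\ge0$, put $s,t\in F$ in the same cell of $\PP_n$ if they share a tile of $\mathcal Q_m$ for every $m>n$. These partitions become coarser as $n$ grows. If $s,t\in F$ and $m>\sigma^2(s-t)$, then $s\in t+K_m$, so $s$ and $t$ share a tile of $\mathcal Q_m$. Hence $\PP_N=\{F\}$ for large $N$, and
\begin{equation}\label{below}
\rho(s,t)\le\lfloor\sigma^2(s-t)\rfloor\le\sigma^2(s-t),\qquad s,t\in F.
\end{equation}

Fix $a\in(0,1/2)$ with $[-a,a]^d\subset K_1$. The cubes $t+[-a,a]^d$, for $t$ ranging over the lattice points of a tile of $\mathcal Q_m$, are disjoint and lie in a translate of $(dL_m/2+1)K_m$. Each cell of $\PP_n$ lies in a tile of $\mathcal Q_{n+1}$, so it has at most
\[
f(n)=C(n+1)^{2d}|K_{n+1}|
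\]
points, where $C$ depends only on $a$ and $d$. By Lemma \ref{test}, $f$ is thin. Now \eqref{below} and Lemmas \ref{comp} and \ref{tree}(i) give
\[
\WW(\Lambda)\ge\WW(F)\ge\WW_\rho(F)\ge\frac{\#\Lambda}2\,\E{\Bigl(\sum_{n\ge0}f(n)e^{Z_n}\Bigr)^{-1}}.
\]
The last expectation is positive and does not depend on $T$. Thus $\HW^1>0$, and $W$ is dissipative by Proposition \ref{dich}.

\smallskip
\underline{\it Part b)}. It suffices to show that $\theta_\delta=0$ for every $\delta>0$. Fix $\delta>0$ and $N>n_0$. Averaging over translations, we find $x\in\R^d$ such that
\[
F=(x+\tfrac12K_N)\cap\delta\Z^d\qquad\text{satisfies}\qquad\#F\ge(2\delta)^{-d}|K_N| .
\]
For $n_0\le n<N$, let $\ve_n=1/(4n^2)$ and let $F_n$ be a maximal subset of $F$ such that $s-t\notin\ve_nK_n$ for distinct $s,t\in F_n$. The sets $s+\frac12\ve_nK_n$, $s\in F_n$, are disjoint and lie in $x+K_N$. Therefore
\begin{equation}\label{count}
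\#F_n\le\Bigl(\frac2{\ve_n}\Bigr)^d\frac{|K_N|}{|K_n|}\le(16\delta n^2)^d\,\frac{\#F}{|K_n|}.
\end{equation}
By maximality there are maps $\pi_n:F\to F_n$ with $\pi_n(t)-t\in\ve_nK_n$. Put $p_n=\pi_n\circ\cdots\circ\pi_{n_0}$. Since the bodies are convex and nested and $\sum_m\ve_m<1/2$, we have $p_n(t)-t\in\frac12K_n$.

Let $\PP_n$ consist of singletons for $n<n_0$ and of the fibres of $p_n$ for $n_0\le n<N$, and let $\PP_N=\{F\}$. These partitions become coarser as $n$ grows, and $\#\PP_n\le\#F_n$ for $n_0\le n<N$. If $n\ge n_0$ and $s,t$ lie in one cell of $\PP_n$, then $s-t\in K_n\subset A_n$. Hence $\sigma^2(s-t)\le\rho(s,t)$ on $F$.

Given $\ve>0$, apply Lemma \ref{tree}(ii) with $b_n=\ve n^{-2d-2}|K_n|$ for $n_0\le n<N$. Together with \eqref{theta}, Lemma \ref{comp} and \eqref{count}, it yields
\[
\theta_\delta\le\frac{\WW_\rho(F)}{\#F}\le\pk{n^{-2d-2}|K_n|e^{Z_n}<1/\ve\ \text{ for }n_0\le n<N}+\ve(16\delta)^d\sum_{n\ge1}n^{-2}.
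\]
Since $(|K_n|)$ is not thin, Lemma \ref{test}(iii) shows that the probability tends to $0$ as $N\to\infty$. Letting $\ve\to0$ afterwards gives $\theta_\delta=0$.\QED

\proofof{Lemma \ref{sudakov}}
Write $X_t=\langle x_t,G\rangle$, where $G$ is a standard Gaussian vector with law $\mu$ and the $x_t$ are distinct. For $a\in\R^F$ consider the polyhedra
\[
D_t(a)=\{y:\langle x_s-x_t,y\rangle\le a_s-a_t\text{ for all }s\in F\},\qquad t\in F .
\]
They cover the space and overlap only in null sets.

We first choose $a$ with $\mu(D_t(a))=1/n$ for all $t$, by the variational argument of \citet{AHA}. The function $a\mapsto\E{\max_t(X_t-a_t)}$ is continuously differentiable with partial derivatives $-\mu(D_t(a))$, and it is at least $\max_t(-a_t)$. It therefore attains a minimum on the hyperplane $\sum_ta_t=0$. At the minimum all partial derivatives are equal, as required.

Next let
\[
C_t=\{y:\langle x_s-x_t,y\rangle\le\|x_s-x_t\|^2/2\text{ for all }s\in F\}.
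\]
By assumption $\mu(C_t)\ge\Phi(h)$. For $\lambda\in(0,1)$ put $a^\lambda_t=(1-\lambda)a_t+\lambda\|x_t\|^2/2$. From the identity
\[
\|x_s-x_t\|^2/2+\langle x_s-x_t,x_t\rangle=(\|x_s\|^2-\|x_t\|^2)/2
\]
we obtain
\[
(1-\lambda)D_t(a)+\lambda C_t\subset D_t(a^\lambda)-\lambda x_t .
\]
The inequality of \citet{Ehrhard} states that
\[
\Phi^{-1}\bigl(\mu((1-\lambda)D+\lambda C)\bigr)\ge(1-\lambda)\Phi^{-1}(\mu(D))+\lambda\Phi^{-1}(\mu(C))
\]
for convex sets $C$ and $D$. Applying it and then changing the mean of $G$, we get
\[
\Phi\bigl(-u+\lambda(u+h)\bigr)\le\mu\bigl(D_t(a^\lambda)-\lambda x_t\bigr)=\E{e^{\lambda X_t-\lambda^2\|x_t\|^2/2};\,G\in D_t(a^\lambda)}.
\]
Summing over $t$ gives
\[
n\,\Phi\bigl(-u+\lambda(u+h)\bigr)\le\E{e^{\lambda\max_tX_t}}.
\]
Both sides equal $1$ at $\lambda=0$. Comparing their derivatives at $0$ proves the lemma.\QED

\proofof{Theorem \ref{general}}
Since $W(t)\to-\infty$ a.s.\ and $\pk{W(t)\ge0}\ge\Phi(-\sigma(t)/2)$, we have $\sigma^2(t)\to\infty$ as $\|t\|\to\infty$. So each $A_r$ is bounded. Clearly $V(r)\to\infty$ as $r\to\infty$. The variable $\sup_{\R^d}W$ is a.s.\ finite; let $m$ be a median of it.

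Fix $h>0$ and choose $\delta$ with $\theta_\delta\ge\Phi(h)$. Then $\sigma>0$ on $\delta\Z^d\setminus\{0\}$. For large $r$, averaging over translations gives $x$ such that $F=(x+\delta\Z^d)\cap A_r$ has $n\ge\delta^{-d}V(r)\ge2$ points. For $t\in F$, the vector
\[
\bigl(B(s)-B(t)-\sigma^2(s-t)/2\bigr)_{s\in F}
\]
has the law of $(W(s-t))_{s\in F}$. Thus Lemma \ref{sudakov} applies. Since $n\varphi(u)=\varphi(u)/\Phi(-u)\ge u$, it yields
\[
\E{\max_FB}\ge u(u+h).
\]

On the other hand, $\max_FB\le r/2+\sup_{\R^d}W$, so $\max_FB$ has a median not exceeding $r/2+m$. By the Gaussian Poincar\'e inequality its variance is at most $r$, so its mean differs from any median by at most $\sqrt r$. Consequently
\[
u(u+h)\le r/2+\sqrt r+m,
\]
and hence $u+h/2\le\sqrt{r/2}+1$ for large $r$. As $r\to\infty$,
\[
u=\sqrt{2\ln n}+o(1)\ge\sqrt{2\ln V(r)}+o(1).
\]
Therefore
\[
\limsup_{r\to\infty}\bigl(\sqrt{2\ln V(r)}-\sqrt{r/2}\bigr)\le1-h/2 .
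\]
Since $h$ is arbitrary, $\sqrt r-2\sqrt{\ln V(r)}\to\infty$. Multiplying by $\sqrt r+2\sqrt{\ln V(r)}\ge\sqrt r$ gives the claim.\QED

\proofof{Theorem \ref{iff}}
If $V(n)=\infty$ for some $n$, then $V$ is not thin, and $W$ is conservative by Theorem \ref{general}. Otherwise, $K_n=\conv(A_n)$ satisfies $A_n\subset K_n\subset A_{n+k}$ for large $n$. It contains a neighborhood of $0$ and has finite volume, so it is bounded and is a body. Since $V(n)\le|K_n|\le V(n+k)$ for large $n$, Lemma \ref{test} shows that $(V(n))$, $(|K_n|)$ and $(|K_{n-k}|)$ are all thin or all not thin. Apply Theorem \ref{main}\,a) to $K_n$ in the first case, and Theorem \ref{main}\,b) to $K_{n-k}$ in the second.\QED

\proofof{Corollary \ref{kep}}
For large $n$, define $x_n$ by $g(x_n)=n$, and let $K_n$ be the centered Euclidean ball of radius $e^{x_n}$. Its volume is a constant multiple of $f_h(n)=e^{dx_n}$. For some $k$ and all large $n$, we have $A_n\subset K_{n+k}$ in case a) and $K_{n-k}\subset A_n$ in case b). By Theorem \ref{main} and Lemma \ref{test}, it remains to show that $f_h$ is thin if and only if $J(h)<\infty$.

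Suppose first that $h(x)\le h_0(x):=2\sqrt{\ln\ln x}$ for large $x$. We have
\[
\frac n4-\ln f_h(n)=\sqrt{\frac n2}\;\tilde h(x_n),\qquad\tilde h(x)=h(x)\Bigl(1+h(x)\sqrt{2/(dx)}\Bigr)^{-1/2}.
\]
The function $\tilde h$ is non-decreasing, $\tilde h^2=h^2+o(1)$, and $x_n\sim n/(4d)$. The Kolmogorov--Erd\H{o}s--Feller test \citep{Feller} states that, for a positive non-decreasing sequence $(\phi_n)$, a standard Gaussian random walk exceeds $\sqrt n\,\phi_n$ infinitely often with probability $0$ or $1$, according as $\sum_nn^{-1}\phi_ne^{-\phi_n^2/2}$ converges or diverges. By Lemma \ref{test}(iv), $f_h$ is thus thin if and only if
\[
\sum_nn^{-1}h(x_n)e^{-h^2(x_n)/2}<\infty.
\]
Since $ye^{-y^2/2}$ decreases on $[1,\infty)$, this is equivalent to $J(h)<\infty$. In particular, $f_{h_0}$ is thin.

For general $h$, put $h_*=\min(h,h_0)$. Then $f_{h_*}=\max(f_h,f_{h_0})$, so $f_{h_*}$ is thin if and only if $f_h$ is. Also $J(h)\le J(h_*)\le J(h)+J(h_0)$ with $J(h_0)<\infty$. The first case, applied to $h_*$, completes the proof.\QED

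\section{Appendix}

\proofof{Proposition \ref{dich}}
By (F1)--(F4) it suffices to show that $\pk{S^\eta<\infty}\in\{0,1\}$ for fixed $\eta\ge0$. Let $\nu$ be the counting measure on $\eta\Z^d$ if $\eta>0$, and Lebesgue measure if $\eta=0$.

On the closed linear span $\mathfrak H$ of the $B(t)$ in $L^2$, the formula $U_sB(t)=B(t+s)-B(s)$ defines a group of orthogonal operators. Let $\Pi$ be the orthogonal projection onto the space of vectors fixed by all $U_s$. The map $t\mapsto\Pi B(t)$ is additive and continuous. Hence $\Pi B(t)=\langle t,\zeta\rangle$ for a centered Gaussian vector $\zeta$, whose covariance we denote by $\Sigma$. The field $B'(t)=B(t)-\langle t,\zeta\rangle$ is continuous, has stationary increments and is independent of $\zeta$. Put $W'=B'-\Var(B')/2$ and
\[
E_x=\Bigl\{\int e^{W'(t)+\langle t,x\rangle-\langle t,\Sigma t\rangle/2}\,\nu(dt)<\infty\Bigr\},\qquad x\in\R^d.
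\]

The vectors $v=U_sw-w$, with $s\in\R^d$ and $w\in\mathfrak H$, span a dense subspace of $\ker\Pi$. For each of them the function
\[
t\mapsto\E{vB'(t)}=\E{w\,\bigl(B(t-s)-B(t)-B(-s)\bigr)}
\]
is bounded, by $2\|w\|_{L^2}\,\sigma(s)$. The Gram--Schmidt procedure thus gives an orthonormal basis $(v_j)$ of $\ker\Pi$ such that $B'=\sum_jv_jh_j$ with bounded deterministic functions $h_j$. Deleting finitely many terms does not affect $E_x$. By Kolmogorov's zero--one law, $\mathbb P(E_x)\in\{0,1\}$.

The set $D=\{x:\mathbb P(E_x)=1\}$ is convex, by H\"older's inequality. For $s\in\eta\Z^d$, substitute $t+s$ for $t$ in the integral defining $E_{x+\Sigma s}$. Up to a finite positive factor, this gives the integral defining $E_x$ with $W'(\cdot+s)-W'(s)$ in place of $W'$. By \eqref{tilt} these two fields have equivalent laws, so $D+\Sigma s=D$. Convexity then gives $D+\Sigma\R^d=D$. Since $\zeta\in\Sigma\R^d$ a.s., we conclude that
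\[
\pk{S^\eta<\infty}=\pk{\zeta\in D}=\mathbf 1\{0\in D\},
\]
which is $0$ or $1$.\QED

\proofof{Proposition \ref{counter}}
Fix $c<c_1<a<8$. Since $\sqrt{2a}>a/2$, we can choose an integer $Q\ge4$ so large that
\begin{equation}\label{Q}
a\Bigl(1-\frac1Q\Bigr)>c_1,\qquad\sqrt{2a}-\sqrt{\frac{2a}{Q-1}}-\frac{aQ}{2(Q-1)}>0 .
\end{equation}
Let $\psi(x)=\min(1,Q\operatorname{dist}(x,\Z))$. The function $1-\psi$ is a periodized triangle, hence positive definite, so $\psi$ is a variogram. Let $B=\sum_{k\ge1}B_k$, where the $B_k$ are independent with variograms $a\ln(k+1)\,\psi(t/Q^k)$. Then $\sigma^2(t)\le C|t|$, so $B$ has a continuous version.

For $t\in\Z$, let $t_k$ be the representative of $t$ modulo $Q^k$ in $(-Q^k/2,Q^k/2]$. Then $t_0=0$, $t_k=t$ for large $k$, and $\psi(t/Q^k)=\min(1,|t_k|/Q^{k-1})$. The set
\[
I(t)=\{k\ge1:|t_k|\ge Q^{k-1}-Q^{k-2}\}
\]
is finite, and
\[
\sigma^2(t)\ge a(1-1/Q)\sum_{k\in I(t)}\ln(k+1).
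\]
Given $t_{k-1}$, there are at most $Q$ possible values of $t_k$. If neither $k$ nor $k-1$ lies in $I(t)$, then $t_k-t_{k-1}$ is a multiple of $Q^{k-1}$ of modulus less than $Q^{k-1}$, so $t_k=t_{k-1}$. Hence at most $Q^{2\#I}$ integers $t$ have $I(t)=I$. By \eqref{Q},
\[
\sum_{t\in\Z}e^{-\sigma^2(t)/c_1}\le\prod_{k\ge1}\Bigl(1+Q^2(k+1)^{-a(1-1/Q)/c_1}\Bigr)<\infty .
\]
Since $\sigma(t)-\sigma(\lfloor t\rfloor)$ is bounded and $c<c_1$, we get $\int_\R e^{-\sigma^2(t)/c}dt<\infty$. This implies $V(r)=O(e^{r/c})$.

Finally, write $B(Q^{j-1})=B_j(Q^{j-1})+R_j$. The variables $B_j(Q^{j-1})$, $j\ge1$, are independent with variances $a\ln(j+1)$. Moreover, as $j\to\infty$,
\[
\Var R_j=a\sum_{m\ge1}Q^{-m}\ln(j+m+1)\sim\frac{a\ln j}{Q-1},\qquad\sigma^2(Q^{j-1})\sim\frac{aQ\ln j}{Q-1}.
\]
By the Borel--Cantelli lemmas, almost surely
\[
\limsup_{j\to\infty}\frac{B_j(Q^{j-1})}{\ln j}=\sqrt{2a},\qquad\limsup_{j\to\infty}\frac{|R_j|}{\ln j}\le\sqrt{\frac{2a}{Q-1}} .
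\]
The second inequality in \eqref{Q} now gives $\limsup_jW(Q^{j-1})=\infty$ a.s. Hence $W$ is conservative.\QED

\end{document}
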